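\documentclass[11pt,a4paper,oneside]{report}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[bf,small,compact]{titlesec}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D'}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcounter{dummy}\numberwithin{dummy}{section}
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{lem}[dummy]{Lemma}
\newtheorem{prp}[dummy]{Proposition}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{exa}[dummy]{Example}
\newtheorem{rmk}[dummy]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{\bf The failure of top-degree solvability and of finiteness\\ for hypocomplex structures}
\author{Claude}
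\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We prove that Malgrange's vanishing theorem, the finiteness of top-degree cohomology and Serre duality do not extend from complex manifolds to hypocomplex structures. The counterexamples are compact real-analytic hypersurfaces on which every germ of a CR function extends holomorphically to both sides. On one of them, contained in a Hopf manifold, there are infinitely many independent real-analytic forms of top degree with no smooth primitive, in every bidegree $(p,n)$. On another, contained in a projective manifold and strictly pseudoconcave away from one complex curve, there are infinitely many independent smooth forms with no distribution primitive. As a consequence, the local solvability hypothesis in the theorems of Jahnke and of Cordaro and Jahnke cannot be removed, and their finiteness theorem with hyperfunction coefficients is false with distribution, smooth, Gevrey or real-analytic coefficients.

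\medskip
\noindent\textbf{Keywords:} Involutive structures, Hypocomplex, CR manifolds, Top-degree solvability, Serre duality.

\chapter{Introduction}

The objective of this work is to decide whether the top-degree cohomology of a hypocomplex structure behaves like that of a complex manifold.

On a connected complex manifold, the Dolbeault cohomology of top degree vanishes when the manifold is noncompact, by a theorem of Malgrange \cite{Mal}. When the manifold is compact, this cohomology is finite dimensional and dual to a space of holomorphic forms \cite{Ser}. A locally integrable structure is hypocomplex when all its local solutions are holomorphic functions of a set of first integrals. Its solutions then have the unique continuation and compactness properties on which these theorems seem to rest.

Several results point towards an extension. Hill and Nacinovich \cite{HN} and Laurent-Thi\'ebaut and Leiterer \cite{LL} treated CR manifolds whose Levi forms have eigenvalues of both signs. Brinkschulte, Hill and Nacinovich \cite{BHN} worked with a weak concavity condition, and Nacinovich and Porten \cite{NP17} with a subelliptic estimate. Jahnke \cite[Sections 2.4 and 2.6]{Jah18}, and then Cordaro and Jahnke \cite{CJ}, considered general hypocomplex structures, adapting the methods of Ramis, Ruget and Verdier \cite{RRV}. They obtained vanishing on noncompact manifolds, and closed range on all manifolds, provided that the Poincar\'e lemma holds in degree one. In \cite{Jah18} the need for this hypothesis is singled out as the main limitation of the method. It is restrictive: it already fails on the quadric $\Im w=|z_1|^2-|z_2|^2$, where the conclusions are known to be true. With hyperfunction coefficients it is not needed at all:

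\begin{quote}
\emph{On a compact real-analytic manifold with a real-analytic hypocomplex structure, the top-degree operator acting on hyperfunctions has closed range of finite codimension} (\cite{CJ}; see \cite[Theorem 2.4]{Jah19}).
\end{quote}

One is thus led to expect that hypocomplexity alone suffices. We show that it does not, even for real-analytic hypersurfaces.

To state the results we need some notation, which is reviewed in Chapter \ref{ch:inv}. Let $M$ be a real hypersurface in a complex manifold of dimension $m=n+1$. Its CR structure has rank $n$, and we denote the associated differential complex by $(\Lambda^{p,q},\dd')$. For an open set $\Omega\subset M$ and a class of coefficients $\mathcal F$, the cohomology spaces are written $H^{p,q}_{\mathcal F}(\Omega)$. The top degree is $q=n$.

\begin{thmA}
Let $n\ge3$. There are a compact connected real-analytic hypocomplex hypersurface $M$ in a Hopf manifold of dimension $n+1$, and a compact complex submanifold $S\subset M$, with the following property. For every $0\le p\le n+1$ and every open neighborhood $\Omega$ of $S$ in $M$, the forms $f\in\CC^\omega(M;\Lambda^{p,n})$ for which $\dd'g=f$ has a solution of class $\CC^n$ on $\Omega$ form a subspace of infinite codimension.
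\end{thmA}

\begin{thmB}
Let $n\ge3$. There are a compact connected real-analytic hypocomplex hypersurface $M$ in a projective manifold of dimension $n+1$, and a curve $Y\subset M$ of genus two, with the following properties. The Levi form has eigenvalues of both signs at every point of $M\setminus Y$. For every $0\le p\le n$, the forms $f\in\CC^\infty(M;\Lambda^{p,n})$ for which $\dd'g=f$ has a distribution solution in some neighborhood of $Y$ form a subspace of infinite codimension.
\end{thmB}

Taking $\Omega=M$, we get compact hypocomplex manifolds whose top-degree cohomology is infinite dimensional and not Hausdorff. Removing one point, we get connected noncompact ones where Malgrange's theorem fails. The finiteness theorem quoted above is therefore false for each of the classes $\DD$, $\CC^\infty$, $G^s$ and $\CC^\omega$. Example \ref{exa:five} gives a noncompact counterexample of dimension five, the least dimension in which hypocomplex hypersurfaces exist.

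Let us describe the techniques. We disprove solvability by testing against concentrated solutions, as H\"ormander did in \cite{Hor}. The usual obstructions in top degree come from solutions that peak on a compact set \cite{CH}, or from points where the Levi form is definite \cite{BH}. Hypocomplexity excludes both. Our starting point is instead an example of Maire \cite{Mai}, a tube structure of corank two that is analytic hypoelliptic \cite{BT82} but not hypoelliptic. In it there are exponential solutions confined to narrow valleys, whose floors slope very little compared with the height of their walls. We reproduce this phenomenon on hypersurfaces, as perturbations of $\Im w=(\Re z)^3$.

Such a valley has ends, and the solution cannot be cut off at both of them at a small cost. For this reason Maire's construction does not by itself contradict top-degree solvability. The new step is to pass to a quotient by a dilation, so that the valley winds towards a compact complex submanifold, and then to dispose of the ends. In Chapter \ref{ch:hopf}, the solution is exponentially small at one end, and its frequency tends to infinity at the other. In Chapter \ref{ch:proj}, we multiply it by a holomorphic one-form with Gaussian decay on an infinite cyclic covering of $Y$, which suppresses both ends.

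We leave two cases undecided: distribution coefficients in the bidegree $(n+1,n)$, and compact hypersurfaces of dimension five. Our examples are not homogeneous, so they say nothing about the left-invariant structures studied in the second part of \cite{Jah18}.

\chapter{Involutive structures}\label{ch:inv}

This chapter collects the tools shared by the two constructions: a criterion for infinite codimension, a criterion for hypocomplexity, and a phase function.

\section{Preliminaries on functional analysis}

We use the uniform boundedness principle in the following form.

\begin{lem}\label{lem:baire}
Let $E$ be a Fr\'echet space and $d\ge0$ an integer. For $0\le a\le d$ and $j\in\N$, let $\ell_{a,j}$ be a continuous linear functional on $E$ and let $f_{a,j}\in E$. Suppose that, as $j\to\infty$,
$$f_{a,j}\to0,\qquad \ell_{a,j}(f_{b,j})\to\delta_{ab}\qquad(0\le a,b\le d).$$
Then $E_0=\{f\in E:\sup_{a,j}|\ell_{a,j}(f)|<\infty\}$ has codimension greater than $d$.
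\end{lem}

\begin{proof}
The seminorms of $E$, together with $\sup_{a,j}|\ell_{a,j}(\cdot)|$, make $E_0$ a Fr\'echet space. Suppose that it has an algebraic complement $E_1$ with $\dim E_1\le d$. By the open mapping theorem, $E_0\oplus E_1\to E$ is a topological isomorphism. For each $j$, choose a unit vector $(c_{a,j})_a\in\C^{d+1}$ such that $\ell_j=\sum_ac_{a,j}\ell_{a,j}$ vanishes on $E_1$. The $\ell_j$ are then equicontinuous on $E$, so $\ell_j(f_{b,j})\to0$ for each $b$. But $\ell_j(f_{b,j})=c_{b,j}+o(1)$, a contradiction.
\end{proof}

\section{The associated differential complex}

Let $M$ be an oriented real hypersurface in a complex manifold $X$ of dimension $m=n+1$, with the involutive structure $\mathcal V=T^{0,1}X\cap\C TM$. We use the bundles $\Lambda^{p,q}$ and the operator $\dd'$ of \cite[Section 2.2]{Jah18}. Here $\dd'$ is the tangential Cauchy--Riemann operator, and $\Lambda^{p,0}$ is the restriction to $M$ of the bundle of $(p,0)$-forms of $X$. Exterior multiplication is a nondegenerate pairing between $\Lambda^{p,n}$ and $\Lambda^{m-p,0}$, and
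\begin{equation}\label{eq:stokes}
\int\dd'g\wedge\psi=\pm\int g\wedge\dd'\psi
\end{equation}
for $g\in\DD(\Omega;\Lambda^{p,n-1})$ and $\psi\in\CC_c^\infty(\Omega;\Lambda^{m-p,0})$; see \cite[Section VIII.1]{Tre}.

Suppose that $M$ is a graph $w=s+i\varphi(\zeta,s)$, with $\zeta\in\C^n$ and $s\in\R$. Put $Z=(\zeta,w)$ and
$$T=\frac1{1+i\varphi_s}\frac\partial{\partial s},\qquad L_k=\frac\partial{\partial\bar\zeta_k}-i\varphi_{\bar\zeta_k}T,\qquad \dd\mu=(1+i\varphi_s)\,\dd s\,\dd V(\zeta),$$
where $\dd V$ is Lebesgue measure. The vector fields $L_1,\dots,L_n$ span $\mathcal V$. Together with $T$ they commute pairwise, and each of them is formally antisymmetric with respect to $\dd\mu$. Write $f\in\Lambda^{p,n}$ in the frame $\dd Z_I\wedge\dd\bar\zeta_1\wedge\dots\wedge\dd\bar\zeta_n$, $|I|=p$, with coefficients $f_I$. Write $g\in\Lambda^{p,n-1}$ in the frame obtained by omitting $\dd\bar\zeta_k$ and inserting suitable signs, with coefficients $g_{I,k}$. Then $\dd'g=f$ means that
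\begin{equation}\label{eq:div}
\sum_{k=1}^nL_kg_{I,k}=f_I\qquad\text{for all }I.
\end{equation}

\section{Hypocomplex structures}

The hypersurface $M$ is \emph{hypocomplex} at a point if every germ of a smooth CR function at that point is the restriction of a germ of a holomorphic function on $X$.

We use two theorems of Baouendi and Treves \cite{BT81}, \cite[Chapter II]{Tre}. First, a continuous CR function defined near a point is, in a smaller neighborhood, a uniform limit of holomorphic polynomials. Second, a CR distribution is locally a finite sum of derivatives of smooth enough CR functions, taken along vector fields that act as $\partial/\partial Z_k$ on holomorphic functions. In particular, if continuous CR functions extend holomorphically, so do CR distributions.

Criteria like the next one are well known \cite{BCT,BT84}. We prove the version we need. From now on $z=x+iy$ and $s=\Re w$.

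\begin{lem}\label{lem:hypo}
Let $M=\{\rho=0\}$ near a point $P$. Every continuous CR function near $P$ extends holomorphically to a full neighborhood of $P$ in each of the following cases:
\begin{enumerate}
\item the Levi form at $P$ has a positive and a negative eigenvalue;
\item in holomorphic coordinates centered at $P$, the restriction of $\rho$ to a coordinate plane $\C^2_{z,w}$ is $\eta x^3-\Im w+O(|z|^4+|z||w|+|w|^2)$, with $\eta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that every neighborhood of $P$ contains closed analytic discs $A^+$ and $A^-$, passing through $P$, such that $\pm\rho>0$ on $\partial A^\pm$. In case (1) they are given by the Levi polynomial.

In case (2), consider
$$h(\tau)=(\Re\tau)^3-\tfrac34\big(|\tau-1|^2-\tfrac94\big)(\Re\tau+1)-\tfrac{15}{16},\qquad\tau\in\C.$$
This polynomial is harmonic and $h(0)=0$, so $h=\Re k$ for a holomorphic polynomial $k$ with $k(0)=0$. Put $A^\pm(\tau)=\pm(\delta\tau,\,i\eta\delta^3k(\tau))$ for $|\tau-1|\le3/2$. On the boundary circle, $\pm\rho\circ A^\pm=\frac{15}{16}\eta\delta^3+O(\delta^4)$. This proves the claim.

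Now let the CR function be a uniform limit of polynomials on $M\cap U$, and take the discs inside $U$. Let $q$ be small with $\rho(P+q)<0$. The disc $A^++q$ lies in $U$ and $\rho>0$ on its boundary. The component of $\{\rho<0\}$ in this disc that contains $P+q$ thus has its boundary in $M\cap U$. By the maximum principle, the modulus of any polynomial at $P+q$ is at most its supremum on $M\cap U$. If $\rho(P+q)>0$ we use $A^-$. Hence the polynomials converge uniformly in a full neighborhood of $P$.
\end{proof}

\begin{lem}\label{lem:closure}
Let $\Omega$ be connected and hypocomplex, and let $\mathcal F$ be $\CC^\infty$ or $\DD$. The closure of $\dd'\mathcal F(\Omega;\Lambda^{p,n-1})$ has finite codimension if $\Omega$ is compact, and is the whole space otherwise. In particular, if $H^{p,n}_{\mathcal F}(\Omega)$ is infinite dimensional, then it is not Hausdorff.
\end{lem}

\begin{proof}
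By \eqref{eq:stokes}, the annihilator of the range consists of the compactly supported CR sections of $\Lambda^{m-p,0}$. These are restrictions of holomorphic forms. If $\Omega$ is noncompact, they vanish by unique continuation. If $\Omega$ is compact, they form a closed subspace of $L^2$ consisting of smooth sections, which is finite dimensional by the closed graph theorem and Rellich's lemma.
\end{proof}

\section{A phase function}

Define the holomorphic polynomials $G$, $H$ and the real quadratic function $Q$ by
$$G=w-3iz+2i,\qquad H=G+iG^2-i(z-1)^2,\qquad Q=(x-1)^2+y^2+(s+3y)^2.$$
For an integer $a\ge0$, let $H_a$ and $Q_a$ be obtained by replacing $z$ with $z-ia$.

\begin{lem}\label{lem:phase}
If $\Im w=x^3+b$, with $|x-1|\le\frac18$ and $0\le b\le\frac18$, then $\Im H_a\ge Q_a+b/2$.
\end{lem}

\begin{proof}
We may take $a=0$. We have $\Re G=s+3y$ and $\Im G=(x-1)^2(x+2)+b\in[0,\frac14]$. Therefore
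$$\Im H=\Im G\,(1-\Im G)+(s+3y)^2+y^2-(x-1)^2,$$
and the first term is at least $\frac34\big(\frac{23}8(x-1)^2+b\big)\ge2(x-1)^2+b/2$.
\end{proof}

We fix $\chi\in\CC^\infty(\R)$, equal to $1$ on $(-\infty,\frac1{256}]$ and supported in $(-\infty,\frac1{64})$. On $\{Q_a\le\frac1{64}\}$ we have $|x-1|\le\frac18$ and $|y-a|\le\frac18$. Thus:
\begin{equation}\label{eq:disjoint}
\parbox{.82\textwidth}{the sets $\{Q_a\le\frac1{64}\}$, $a=0,1,\dots$, are pairwise disjoint, and no two of their points have $x$-coordinates with ratio $2^l$, $l\ne0$.}
\end{equation}

\chapter{Hypocomplex structures in Hopf manifolds}\label{ch:hopf}

In this chapter we prove Theorem A. We first define the hypersurface and check that it is hypocomplex. We then find a necessary condition for solvability, and show that real-analytic forms violate it.

\section{Construction of the structure}

Let $n\ge3$. Use coordinates $(z,w,u)\in\C\times\C\times\C^{n-1}$, and put
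$$\gamma(z,w,u)=(2z,8w,8u),\qquad X=(\C^{n+1}\setminus0)/\langle\gamma\rangle,\qquad N=|z|^6+|w|^2+|u|^2.$$
For $0<\varepsilon\le\frac14$, let
\begin{equation}\label{eq:hopf}
\rho=x^3+\varepsilon\,\frac{x^9}N-\Im w,\qquad\widetilde M=\{\rho=0\}\subset\C^{n+1}\setminus0.
\end{equation}
We say that a function $h$ has \emph{degree} $k$ if $h\circ\gamma=2^kh$. Then $\rho$ has degree $3$, and $r=N^{1/6}$ has degree $1$. Let $\pi:\widetilde M\to M=\widetilde M/\langle\gamma\rangle$ be the quotient map, and let $S=\pi(\{z=w=0\})$, a Hopf manifold of dimension $n-1$.

Since $|x^9\Im w|\le N^2$, the derivative of $\rho$ with respect to $\Im w$ differs from $-1$ by at most $2\varepsilon$. So $\widetilde M$ is a real-analytic graph $\Im w=\varphi(\zeta,s)$ over $(\C^n\times\R)\setminus0$, where $\zeta=(z,u)$. Hence $M$ is a compact connected oriented hypersurface, diffeomorphic to $S^{2n}\times S^1$.

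\begin{prp}\label{prp:hopf}
If $\varepsilon$ is small enough, then $M$ is hypocomplex at every point.
\end{prp}

\begin{proof}
At a point with $x=0$, case (2) of Lemma \ref{lem:hypo} applies after a translation. Suppose that $x\ne0$.

Since $n-1\ge2$, there is a vector $e\neq0$ in the $u$-space with $\sum\bar u_ke_k=0$. It is a complex tangent vector, and the Levi form of $\rho$ takes on it the value $-\varepsilon x^9|e|^2/N^2$.

Next let $K=x^9/N$. Using $|x|\le r$ we obtain
$$K_z=O(x^2),\quad K_{z\bar z}=O(|x|),\quad K_{z\bar w}=O(x^8r^{-9}),\quad K_{w\bar w}=O(|x|^9r^{-12}),$$
and $|\rho_w|\ge\frac14$. The vector $\partial_z+\alpha\partial_w$, with $\alpha=-\rho_z/\rho_w=O(x^2)$, is complex tangent. The Levi form takes on it the value
$$\tfrac32x+\varepsilon\big(K_{z\bar z}+2\Re(\bar\alpha K_{z\bar w})+|\alpha|^2K_{w\bar w}\big)=\tfrac32x+\varepsilon\,O(|x|).$$
The constants do not depend on the point or on $\varepsilon$. For small $\varepsilon$ the two values have opposite signs, and case (1) applies.
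\end{proof}

We fix such an $\varepsilon$.

\section{A necessary condition for solvability}

Fix $p$, a multi-index $I$ with $|I|=p$, an open neighborhood $\Omega$ of $S$, and an integer $d\ge0$. For $0\le a\le d$ consider
$$B_a=\{Q_a\le\tfrac1{64},\ |u|\ge R\}\subset\widetilde M.$$
The coordinates $z$ and $w$ are bounded on $B_a$. We can thus fix $R\ge3$ so large that all the $\pi(B_a)$ lie in a compact subset of $\Omega$. By \eqref{eq:disjoint}, $\pi$ is injective on $\bigcup_aB_a$. The closure of $\pi(B_a)$ is contained in $\pi(B_a)\cup S$.

Let $\chi_a=\chi(Q_a)\theta(u)$, where $\theta$ is smooth, vanishes near $\{|u|\le R\}$, and equals $1$ for $|u|\ge2R$. On $B_a$ we can apply Lemma \ref{lem:phase} with $b=\varepsilon x^9/N\in(0,\frac18]$. On the support of $\dd\chi_a$, either $Q_a\ge\frac1{256}$, or $|u|\le2R$ and $b$ is bounded below. So there is $c>0$ such that, for all $a$,
\begin{equation}\label{eq:wall}
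\Im H_a\ge0\ \text{ on }B_a,\qquad\Im H_a\ge c\ \text{ on }\operatorname{supp}\dd\chi_a.
\end{equation}

We identify forms on $M$ with $\gamma$-invariant forms on $\widetilde M$, and use the notation of \eqref{eq:div}. The form $\dd\bar\zeta_1\wedge\dots\wedge\dd\bar\zeta_n$ has degree $3n-2$. Hence $f_I$ has degree at most $-(3n-2)$, and $g_{I,k}$ has degree at most $-(3n-5)$. The operator $T$ lowers degrees by $3$, and $r\ge|u|^{1/3}$. Therefore, if $f$ and $g$ are of class $\CC^n$ on $\Omega$, then
\begin{equation}\label{eq:decay}
|T^nf_I|+|T^ng_{I,k}|\le C|u|^{-2n+5/3}\qquad\text{on }B_a.
\end{equation}
The right side is integrable on $B_a$, because $u$ ranges over $\R^{2n-2}$. The density of $\dd\mu$ has degree $0$ and is bounded. So, for $\lambda\in\N$,
$$\ell_{a,\lambda}(f)=e^{c\lambda}\int_{B_a}(T^nf_I)\,\chi_a\,e^{i\lambda H_a}\,\dd\mu$$
defines a continuous linear functional on $\CC^n(M;\Lambda^{p,n})$.

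\begin{lem}\label{lem:nec}
Let $f\in\CC^\omega(M;\Lambda^{p,n})$. If $f=\dd'g$ on $\Omega$ with $g$ of class $\CC^n$, then $\sup_{a,\lambda}|\ell_{a,\lambda}(f)|<\infty$.
\end{lem}

\begin{proof}
Applying $T^n$ to \eqref{eq:div} gives $\sum_kL_kT^ng_{I,k}=T^nf_I$ in the sense of distributions. Test this equation against $\chi_ae^{i\lambda H_a}\chi(|u|^2/t^2)$ and let $t\to\infty$. The coefficients of $L_k$ are bounded on $B_a$, and $L_kH_a=0$. By \eqref{eq:decay} and dominated convergence,
$$\int_{B_a}(T^nf_I)\chi_ae^{i\lambda H_a}\dd\mu=-\sum_k\int_{B_a}(T^ng_{I,k})(L_k\chi_a)e^{i\lambda H_a}\dd\mu.$$
By \eqref{eq:wall} and \eqref{eq:decay}, the right side is $O(e^{-c\lambda})$.
\end{proof}

\section{Top-degree cohomology}

It remains to produce real-analytic forms on which the functionals $\ell_{a,\lambda}$ are large.

Choose $P_a\in B_a$ with $z=1+ia$, $s=0$ and $|u|>2R$. At such a point $H_a=i(b-b^2)$ and $TH_a=1-2b\neq0$, where $b=\varepsilon/N$. Taking $|u|$ large, we may assume that
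$$\beta_a=\Im H_a(P_a)\le c/4.$$
Embed $M$ real-analytically in a Euclidean space, and let $\delta_a$ be the Euclidean distance to $\pi(P_a)$. We regard functions on $M$ as functions on $\widetilde M$ too.

\begin{lem}\label{lem:theta}
There are complex-valued real-analytic functions $\Theta_a$ on $M$ such that:
\begin{enumerate}
\item $\Theta_a(P_a)=0$ and $\dd\Theta_a=i\,\dd H_a$ at $P_a$;
\item $\Re\Theta_a\ge-c/4$ on $M$;
\item $\Re\Theta_a+\Im H_a\ge\beta_a+\delta_a^2$ on $B_a$;
\item $\Re\Theta_a\ge\beta_a+1$ on $B_b$ for $b\ne a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vartheta_a$ be the restriction of an affine function satisfying (1), and put $\Theta_a=\vartheta_a+A\delta_a^2$. Since $|\vartheta_a|\le C\delta_a$, we have $\Re\Theta_a\ge-C^2/(4A)$, which gives (2) for large $A$.

By (1) and Taylor's formula, $\Re\vartheta_a+\Im H_a-\beta_a\ge-C'\delta_a^2$ near $P_a$. On the rest of $B_a$, and on the other sets $B_b$, the function $\delta_a$ has a positive lower bound, while $\vartheta_a$ is bounded and $\Im H_a\ge0$ on $B_a$. So (3) and (4) hold for large $A$.
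\end{proof}

\begin{thm}\label{thm:hopf}
The hypersurface $M$ defined by \eqref{eq:hopf} has the properties stated in Theorem A.
\end{thm}

\begin{proof}
Let $f^0\in\CC^\omega(M;\Lambda^{p,n})$ be the form whose only nonzero coefficient $f^0_I$ is the power of $r$ that makes it $\gamma$-invariant. We compute $\ell_{a,\lambda}(e^{-\lambda\Theta_a}f^0)$.

Put $\Phi=\Theta_a-iH_a+iH_a(P_a)$. With respect to Lebesgue measure on $B_a$, the integrand is
$$\lambda^ne^{i\lambda H_a(P_a)}e^{-\lambda\Phi}\big(A_0+\lambda^{-1}A_1+\dots+\lambda^{-n}A_n\big).$$
The $A_k$ are continuous and do not depend on $\lambda$. By homogeneity they satisfy the bound in \eqref{eq:decay}. Moreover $A_0(P_a)\ne0$, because $T\Theta_a(P_a)=iTH_a(P_a)\ne0$.

By Lemma \ref{lem:theta}, $\Phi$ vanishes to second order at $P_a$, and $\Re\Phi\ge\delta_a^2$. The part of the integral away from $P_a$ is thus exponentially smaller than $e^{-\lambda\beta_a}$. Near $P_a$ we rescale the $2n+1$ variables by $\lambda^{-1/2}$ and use dominated convergence. The limit is $A_0(P_a)$ times a Gaussian integral whose quadratic form has positive definite real part, and such an integral is not zero. Hence
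\begin{equation}\label{eq:diag}
|\ell_{a,\lambda}(e^{-\lambda\Theta_a}f^0)|=(C_a+o(1))\,\lambda^{-1/2}e^{(c-\beta_a)\lambda},\qquad C_a>0.
\end{equation}
For $b\ne a$, Lemma \ref{lem:theta}(4) and \eqref{eq:wall} give
\begin{equation}\label{eq:offdiag}
|\ell_{b,\lambda}(e^{-\lambda\Theta_a}f^0)|\le C\lambda^ne^{(c-\beta_a-1)\lambda}.
\end{equation}

Let $W_a\subset\C$ be the open $c/4$-neighborhood of $\Theta_a(M)$. Let $E$ be the Banach space of tuples $(h_0,\dots,h_d)$, with $h_a$ bounded and holomorphic on $W_a$. The map
$$J:E\to\CC^\omega(M;\Lambda^{p,n}),\qquad J(h)=\sum_ah_a(\Theta_a)f^0,$$
is continuous for the $\CC^n$ norm. Let $h_{a,\lambda}\in E$ have $a$-th entry $\tau\mapsto e^{-\lambda\tau}$ and the other entries zero. By Lemma \ref{lem:theta}(2), its norm is at most $e^{c\lambda/2}$. Since $\beta_a\le c/4$, it follows from \eqref{eq:diag} and \eqref{eq:offdiag} that, for large $\lambda$, the functionals $\ell_{a,\lambda}\circ J$ and the vectors $h_{a,\lambda}/\ell_{a,\lambda}(Jh_{a,\lambda})$ satisfy the hypotheses of Lemma \ref{lem:baire}.

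Let $V$ be the space of real-analytic forms that have a $\CC^n$ primitive on $\Omega$. By Lemma \ref{lem:nec}, $J^{-1}(V)\subset E_0$. So $J^{-1}(V)$, and hence $V$, has codimension greater than $d$. As $d$ is arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{cor:hopf}
Let $\Omega\supset S$ be open and connected, and let $0\le p\le n+1$. Then $H^{p,n}_{\mathcal F}(\Omega)$ is infinite dimensional for $\mathcal F=\CC^\omega$, $G^s$ and $\CC^\infty$, and $H^{p,n}_{\CC^\infty}(\Omega)$ is not Hausdorff. This applies to the compact manifold $M$, and to the noncompact manifold obtained by deleting a point of $M\setminus S$.
\end{cor}

\begin{proof}
Each of these classes contains $\CC^\omega$ and is contained in $\CC^n$. Apply Theorem \ref{thm:hopf} and Lemma \ref{lem:closure}.
\end{proof}

\chapter{Hypocomplex structures in projective manifolds}\label{ch:proj}

In this chapter we prove Theorem B. We show that a certain leading term along a curve of genus two is by itself an obstruction to solvability in distributions. Then we exhibit hypocomplex hypersurfaces with this leading term.

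\section{A curve of genus two}

Let $\Gamma=\C^*/2^{\Z}$, an elliptic curve. Choose two distinct points $a_1,a_2\in\Gamma$ and a line bundle $A$ with $A^2=\mathcal O(a_1+a_2)$. Let $Y\to\Gamma$ be the corresponding double covering, branched at $a_1$ and $a_2$. It has genus two, and its canonical bundle is the pullback of $A$.

Let $\widetilde Y=Y\times_\Gamma\C^*$. This is an infinite cyclic covering of $Y$, with a proper holomorphic map $t:\widetilde Y\to\C^*$ and a generating deck transformation $\gamma$ such that $t\circ\gamma=2t$. We write $\sigma$ for a point of $\widetilde Y$, and also for a local coordinate. Norms on $\widetilde Y$ are taken in a metric lifted from $Y$.

\begin{lem}\label{lem:omega}
There is a nowhere vanishing holomorphic one-form $\omega$ on $\widetilde Y$ with $|\omega|\le Ce^{-c_0(\log|t|)^2}$, for some $c_0>0$.
\end{lem}

\begin{proof}
The pullback of $A$ to $\C^*$ is trivial. Since $A$ has degree one, the trivialization can be chosen so that the sections of $A$ are the functions with $h(2t)=\alpha t\,h(t)$, for a constant $\alpha\neq0$. For a suitable $\beta\in\R$, the expression
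$$|h|^2\exp\big(-(\log|t|)^2/\log2-\beta\log|t|\big)$$
is then a Hermitian metric on $A$. Let $\omega$ be the pullback to $\widetilde Y$ of the section $h=1$ over $\C^*$.
\end{proof}

\begin{lem}\label{lem:q}
For every real $b\ne0$ there is a positive, real-analytic, strictly subharmonic function $q$ on $\widetilde Y$ with $q\circ\gamma=2^bq$.
\end{lem}

\begin{proof}
Choose a real-analytic function $\phi$ on $Y$ with $\phi_{\sigma\bar\sigma}>0$ at the two ramification points, and let $q=|t|^b(1+\delta\phi)$. With $\nu=t_\sigma/t$,
$$|t|^{-b}q_{\sigma\bar\sigma}=\tfrac{b^2}4|\nu|^2(1+\delta\phi)+\delta\big(\phi_{\sigma\bar\sigma}+b\Re(\nu\phi_{\bar\sigma})\big).$$
The function $\nu$ vanishes exactly at the ramification points, and near them the last bracket is positive. So $q_{\sigma\bar\sigma}>0$ everywhere when $\delta>0$ is small.
\end{proof}

\section{An obstruction to solvability in distributions}

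Let $n\ge2$. Use coordinates $(z,v,w)\in\C\times\C^{n-2}\times\C$, and let $\gamma$ act on $\widetilde Y\times\C^n$ by
$$\gamma(\sigma,z,v,w)=(\gamma\sigma,\,2z,\,\sqrt8\,v,\,8w).$$
The quotient is a vector bundle over $Y$, and we identify $Y$ with its zero section.

\begin{thm}\label{thm:obs}
Let $M$ be an oriented smooth hypersurface which, near $Y$, is the quotient of a $\gamma$-invariant graph
\begin{equation}\label{eq:model}
\Im w=x^3+|v|^2+E(\sigma,z,v,s),\qquad E=O\big((|z|+|v|^{2/3}+|s|^{1/3})^4\big),
\end{equation}
where the estimate is locally uniform in $\sigma$. Let $0\le p\le n$. Then the forms in $\CC^\infty(M;\Lambda^{p,n})$ that have a distribution primitive in some neighborhood of $Y$ form a subspace of infinite codimension.
\end{thm}

The proof rests on the following construction. Norms of sections are taken with fixed metrics on a compact neighborhood of $Y$ in $M$.

\begin{lem}\label{lem:quasi}
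Under the hypotheses of Theorem \ref{thm:obs}, let $d\ge0$. For $0\le a\le d$ and large $j$, there are $\psi_{a,j}\in\CC_c^\infty(M;\Lambda^{m-p,0})$ with the following properties.
\begin{enumerate}
\item The supports tend to $Y$ as $j\to\infty$ and lie in $\{x>0\}$. The supports of $\psi_{a,j}$ and $\psi_{b,j'}$ are disjoint if $a\ne b$ or $j'\ge4j$.
\item $\sup|\psi_{a,j}|\ge c$, and $\|\psi_{a,j}\|_{\CC^k}\le C_k2^{N_kj}$ for all $k$.
\item $\|\dd'\psi_{a,j}\|_{\CC^k}\le C_ke^{-cj^2}$ for all $k$.
\end{enumerate}
Here $c>0$, $C_k$ and $N_k$ do not depend on $j$.
\end{lem}

\begin{proof}
Put $\lambda=2^j$ and consider the region
$$B_{a,j}=\{Q_a+|v|^2\le\tfrac1{64},\ \lambda\le|t|\le\lambda^3\}.$$
Its part where $2^l\le|t|\le2^{l+1}$ is mapped by $\gamma^{-l}$ into the set where $1\le|t|\le2$ and $|z|+|v|^{2/3}+|s|^{1/3}\le C2^{-l}$. So for large $j$ the graph \eqref{eq:model} is defined over $B_{a,j}$, and its projection to $M$ tends to $Y$. By \eqref{eq:disjoint} this projection is injective, and the images are disjoint in the cases listed in (1).

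Invariance of the graph means that $E\circ\gamma=8E$. Hence $|E|\le C8^l2^{-4l}\le C'/|t|\le C'/\lambda$ on $B_{a,j}$. Apply Lemma \ref{lem:phase} to $w-iE$, with $b=|v|^2$. Since $H_a$ is Lipschitz on bounded sets, we get
\begin{equation}\label{eq:amp}
|e^{i\lambda H_a}|\le C\exp\big(-\tfrac\lambda2(Q_a+|v|^2)\big)\qquad\text{on }B_{a,j}.
\end{equation}

Let $\omega_j=(\gamma^{-2j})^*\omega$, so that $|\omega_j|\le C\exp(-c_0\log^2(|t|/\lambda^2))$. By Cauchy's inequalities, its derivatives obey bounds of the same form with a smaller $c_0$. Let $\theta$ be the exterior product of $n-p$ of the $n$ forms $\dd z,\dd v_1,\dots,\dd v_{n-2},\dd w$. Fix a smooth function $\kappa$ on $\R$, equal to $0$ near $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$\psi_{a,j}=\chi(Q_a+|v|^2)\,\kappa(|t|/\lambda)\,\kappa(\lambda^3/|t|)\;e^{i\lambda H_a}\,\omega_j\wedge\theta,$$
and push it forward to $M$. This gives (1).

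To estimate $\CC^k$ norms on $M$, we pull back by $\gamma^l$, $j\le l\le3j$, to a fixed compact set. This operation, and each differentiation, costs at most a fixed power of $\lambda$. With \eqref{eq:amp}, this gives the upper bound in (2).

For the lower bound, fix $\sigma_0$ with $|t(\sigma_0)|=1$, and take the point with $\sigma=\gamma^{2j}\sigma_0$, $z=1+ia$, $v=0$ and $s=0$. There the cutoffs equal $1$, $H_a=O(|E|)=O(\lambda^{-2})$, and $|\omega_j|=|\omega(\sigma_0)|$. Pulling back by $\gamma^{2j}$ multiplies $\theta$ by a factor that is at least $1$. So $|\psi_{a,j}|\ge c$ at this point.

Finally, $e^{i\lambda H_a}\omega_j\wedge\theta$ is holomorphic, so $\dd'\psi_{a,j}$ is supported where one of the cutoffs is not constant. If $Q_a+|v|^2\ge\frac1{256}$, the factor \eqref{eq:amp} is $O(e^{-\lambda/512})$. If $|t|\le2\lambda$ or $|t|\ge\lambda^3/2$, then $\omega_j$ and its derivatives are $O(e^{-c_1j^2})$, with $c_1>0$ independent of the order. Powers of $\lambda=2^j$ are absorbed by taking $c<c_1$. This proves (3).
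\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
On the Fr\'echet space $\CC^\infty(M;\Lambda^{p,n})$ define
$$\ell_{a,j}(f)=e^{cj^2}\int_Mf\wedge\psi_{a,j}.$$
Suppose that $f=\dd'g$ near $Y$, with $g$ a distribution. Then $g$ has finite order on a compact neighborhood of $Y$. By \eqref{eq:stokes} and Lemma \ref{lem:quasi}(3), the numbers $\ell_{a,j}(f)$ are bounded.

Let $*:\Lambda^{m-p,0}\to\Lambda^{p,n}$ be the conjugate-linear bundle map for which $*\psi\wedge\psi$ is $|\psi|^2$ times the volume form. Put
$$f_{a,j}=e^{-cj^2}\,\|\psi_{a,j}\|_{L^2}^{-2}\;{*\psi_{a,j}}.$$
Then $\ell_{a,j}(f_{b,j})=\delta_{ab}$, since the supports are disjoint. The lower bound and the $\CC^1$ bound in Lemma \ref{lem:quasi}(2) give $\|\psi_{a,j}\|_{L^2}\ge c'2^{-N'j}$ for some $c'>0$ and $N'$. Hence $f_{a,j}\to0$ in $\CC^\infty$. By Lemma \ref{lem:baire} the codimension exceeds $d$, which is arbitrary.
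\end{proof}

\section{Examples}

The simplest hypocomplex hypersurface of the form \eqref{eq:model} is noncompact.

\begin{exa}\label{exa:five}
Let $n=2$, and take $q$ from Lemma \ref{lem:q} with $b=-2$. The hypersurface
$$M=\{\Im w=x^3-x^5q(\sigma),\ x^2q(\sigma)<\tfrac14\}/\langle\gamma\rangle$$
is connected, real-analytic, hypocomplex and of dimension five. The conclusion of Theorem \ref{thm:obs} holds on it for $p=0,1,2$.
\end{exa}

\begin{proof}
The Levi form is the complex Hessian of $x^3-x^5q$ in $(z,\sigma)$. Its diagonal entries are $x(\frac32-5x^2q)$ and $-x^5q_{\sigma\bar\sigma}$. For $x\ne0$ they have opposite signs, and for $x=0$ case (2) of Lemma \ref{lem:hypo} applies. Condition \eqref{eq:model} is clear.
\end{proof}

A three-dimensional hypersurface is either Levi-flat or strictly pseudoconvex somewhere, so it is never hypocomplex at all its points. The dimension in this example is therefore minimal.

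We turn to the compact example. Let $n\ge3$, add a coordinate $u\in\C$ on which $\gamma$ acts trivially, and regard $(z,v,w,u)$ as homogeneous coordinates on $\mathbb P^n$. Then
$$X=(\widetilde Y\times\mathbb P^n)/\langle\gamma\rangle$$
is the projectivization of a holomorphic vector bundle over $Y$, so it is a projective manifold. The vector bundle of the previous section is its chart $u=1$.

Take $q_1,q_2,q_3$ from Lemma \ref{lem:q} with $b=-1,-2,-5$. The functions
$$D=\frac{q_1|z|^2+q_2|v|^2+q_3|w|^2}{|t|},\qquad N=D+|u|^2$$
are $\gamma$-invariant, and $Y=\{D=0\}$. For $\varepsilon>0$ and $0\le\eta\le1$, put
\begin{equation}\label{eq:proj}
F=|v|^2-\Im(w\bar u)-\varepsilon\Psi+\eta\,\frac{(\Re z\bar u)^3}{N^2},\qquad\Psi=\frac{|t|\,|z|^2D}N.
\end{equation}
This function is real-analytic, is homogeneous of bidegree $(1,1)$ in $(z,v,w,u)$, and satisfies $F\circ\gamma=8F$. So $\{F=0\}$ is a well-defined compact subset of $X$ containing $Y$.

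\begin{prp}\label{prp:proj}
One can choose $\varepsilon,\eta>0$ so that $\{F=0\}$ is a smooth oriented hypersurface, is hypocomplex everywhere, and has Levi eigenvalues of both signs at every point outside $Y$.
\end{prp}

\begin{proof}
By invariance we may assume that $1\le|t|\le2$. All the estimates below are uniform in $\sigma$.

\emph{Step 1: the fibers when $\eta=0$.} We work on the compact set $N=1$, and consider the complex Hessian of $F$ in the $n+1$ homogeneous coordinates. Choose vectors $e_\pm$ in the $(w,u)$-plane on which the Hermitian form $-\Im(w\bar u)$ takes the values $\pm1$. For small $\varepsilon$, the Hessian is positive definite on the $(n-1)$-dimensional space spanned by $e_+$ and the $v$-directions.

Write $N=\varrho+N_0$, where $\varrho=q_1|z|^2/|t|$ and $N_0$ does not depend on $z$. Then
$$\partial_z\partial_{\bar z}\frac{|z|^2}N=\frac{N_0(N_0-\varrho)}{N^3}\le\frac1N.$$
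Since $\Psi=|t|(|z|^2-|u|^2|z|^2/N)$, we get $\Psi_{z\bar z}\ge|t|D/N\ge D$. As $\Psi$ is $|z|^2$ times a smooth function, its mixed second derivatives in the directions $\partial_z$ and $e_-$ are $O(|z|)=O(D^{1/2})$. So the value of the Hessian of $F$ on $\alpha\partial_z+\beta e_-$ is at most
$$-|\beta|^2-\varepsilon D|\alpha|^2+C\varepsilon D^{1/2}|\alpha||\beta|+C\varepsilon|\beta|^2\le-\tfrac12|\beta|^2-\tfrac12\varepsilon D|\alpha|^2,$$
if $\varepsilon$ is small. We fix such an $\varepsilon$. Where $D>0$, the Hessian is thus nondegenerate of signature $(n-1,2)$.

At any point where the Hessian has this signature, Euler's identity shows that $\partial F\ne0$ along the fiber. The hyperplane $\ker\partial F$ meets both definite subspaces, which have dimension at least two. So, at such a point, $\{F=0\}$ is smooth and its Levi form has eigenvalues of both signs.

\emph{Step 2: a neighborhood of $Y$.} In the chart $u=1$,
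$$F=|v|^2-\Im w-\varepsilon|z|^2\,\frac{q_1|z|^2+q_2|v|^2+q_3|w|^2}{1+D}+\frac{\eta x^3}{(1+D)^2}.$$
The estimates in this step are uniform in $\eta\in[0,1]$. For small $D$ we have $F_w=\frac i2+O(|z|^2)$, so the hypersurface is smooth. Its Levi form is positive on the $v$-directions along $Y$, so it has a positive eigenvalue nearby.

The vector $\partial_\sigma+\alpha\partial_w$, with $\alpha=-F_\sigma/F_w=O(|z|^2D)$, is complex tangent. Both $F_{\sigma\bar w}$ and $F_{w\bar w}$ are $O(|z|^2)$, and $|z|=O(D^{1/2})$. The value of the Levi form on this vector is therefore
$$-\varepsilon|z|^2\big((q_1)_{\sigma\bar\sigma}|z|^2+(q_2)_{\sigma\bar\sigma}|v|^2+(q_3)_{\sigma\bar\sigma}|w|^2\big)+O(|z|^2D^{3/2}).$$
The $q_k$ are strictly subharmonic. So there is $D_0>0$, independent of $\eta$, such that this value is negative when $z\ne0$ and $D\le D_0$. At points with $z=0$ and $D>0$, the term containing $\eta$ vanishes to third order, and Step 1 applies.

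\emph{Step 3: the choice of $\eta$.} The complement of $\{u=1,\ D<D_0\}$ in $X$ is compact and does not meet $Y$. On it the signature found in Step 1 persists for small $\eta>0$. We fix such an $\eta$. The hypersurface is now smooth, and its Levi form has eigenvalues of both signs outside $Y$. It is oriented because the sign of $F$ is well defined on $X$.

At a point of $Y$, the restriction of $F$ to the $(z,w)$-plane is $\eta x^3-\Im w+O(|z|^4+|z|^2|w|^2)$. Lemma \ref{lem:hypo} now gives hypocomplexity at every point.
\end{proof}

\begin{thm}\label{thm:proj}
The connected component $M$ of $\{F=0\}$ that contains $Y$ has the properties stated in Theorem B.
\end{thm}

\begin{proof}
Near $Y$, the hypersurface is a graph $\Im w=\eta x^3+|v|^2+O(|z|^2D)$. On it $|w|=O(|s|+|z|^3+|v|^2)$, so $D=O\big((|z|+|v|^{2/3}+|s|^{1/3})^2\big)$. The change of coordinate $z\mapsto\eta^{1/3}z$ commutes with $\gamma$ and brings the graph to the form \eqref{eq:model}. Apply Theorem \ref{thm:obs} and Proposition \ref{prp:proj}.
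\end{proof}

\section{Serre duality and hypoellipticity}

We finish with two consequences.

\begin{cor}
Let $M$ be as in Theorem \ref{thm:proj} or Example \ref{exa:five}, let $\Omega\supset Y$ be open and connected, and let $0\le p\le n$. Then $H^{p,n}_{\CC^\infty}(\Omega)$ and $H^{p,n}_{\DD}(\Omega)$ are infinite dimensional and not Hausdorff. In the compact case, $H^{p,n}_{\mathcal F}(M)$ is not isomorphic to the dual of $H^{m-p,0}(M)$, for $\mathcal F=\CC^\infty$ or $\DD$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:obs}, the image of $\CC^\infty(M;\Lambda^{p,n})$ in either space is infinite dimensional. Lemma \ref{lem:closure} gives the failure of the Hausdorff property, and its proof shows that $H^{m-p,0}(M)$ is finite dimensional when $M$ is compact.
\end{proof}

For embedded CR manifolds, hypocomplexity is equivalent to the regularity of the solutions of the homogeneous equation \cite{NP11}. It does not imply regularity for the inhomogeneous equation, even on real-analytic hypersurfaces.

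\begin{cor}
Let $M$ be as in Theorem \ref{thm:proj} or Example \ref{exa:five}. There is a bounded section $\psi$ of $\Lambda^{1,0}$ such that $\dd'\psi$ is smooth on $M$, while $\psi$ does not agree almost everywhere with a continuous section.
\end{cor}

\begin{proof}
Take $p=n$ and $d=0$ in Lemma \ref{lem:quasi}. Let $\psi$ be the sum of the sections $\psi_{0,j}/\sup|\psi_{0,j}|$ over all large $j$ that are powers of $4$. The supports are disjoint, so $\psi$ is bounded and the series converges in $L^1$. By parts (2) and (3) of the lemma, the series for $\dd'\psi$ converges in $\CC^\infty$. The section $\psi$ vanishes where $x<0$. On the other hand, it is smooth and has norm $1$ at a sequence of points accumulating on $Y$.
\end{proof}

\begin{rmk}
The quoted theorem of Cordaro and Jahnke applies to the compact hypersurfaces of Theorems A and B. So, outside a finite number of linear conditions, every form of top degree on them has a hyperfunction primitive. Theorems A and B show that this primitive cannot in general be chosen smooth, even for real-analytic data, nor be chosen a distribution for smooth data.
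\end{rmk}

\end{document}
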